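# A short proof of algebraicity and properness for stable logarithmic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the main theorem of Gross and Siebert: basic stable log maps form an algebraic stack, and those of a fixed class form a proper one. We do not assume that the log structure is Zariski or that the class is combinatorially finite. Algebraicity comes from explicit affine charts, the valuative criterion from a computation of units on a nodal curve, and boundedness from a convexity estimate on the dual graph.

## 1. Introduction

Let $X\to S$ be a morphism of fine saturated (fs) log schemes of finite type over a field of characteristic $0$, with $\underline X$ quasi-projective over $\underline S$. Log structures live on the étale site. A *stable log map* over an fs log scheme $T\to S$ is a marked log curve $C\to T$ with an $S$-morphism $C\to X$ whose underlying map is stable. Write $\mathscr M(X/S)$ for the category of *basic* stable log maps (see §7), and $\mathbf M$ for the stack of ordinary stable maps to $\underline X/\underline S$.

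A *class* $\beta$ fixes the genus, the number of markings and the degree. For each marking $\mu$ it also fixes a closed subscheme $Z_\mu\subset\underline X$ and a homomorphism $s_\mu:\overline M_X^{\rm gp}|_{Z_\mu}\to\mathbb Z$. The marking must map into $Z_\mu$ with contact order $s_\mu$.

**Theorem 1.**

(a) *$\mathscr M(X/S)$ is a Deligne–Mumford stack with an fs log structure, locally of finite type over $\underline S$. It is representable and separated over $\mathbf M$. As a log stack, it represents all stable log maps.*

(b) *For every class $\beta$, the morphism $\mathscr M(X/S,\beta)\to\mathbf M$ is finite. In particular, if $\underline X$ is projective over $\underline S$, then $\mathscr M(X/S,\beta)$ is proper over $\underline S$.*

### Previous proofs

Gross and Siebert [GS, Theorems 0.1 and 0.2] proved algebraicity for Zariski log structures, and properness when $\beta$ is in addition combinatorially finite. Chen [Ch] and Abramovich–Chen [AC] treated generalized Deligne–Faltings targets. The general case took three further papers.

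- Wise [W1] proved algebraicity. He uses Olsson's stack of log structures, a general theorem on Hom stacks, and Gillam's minimality criterion.
- Abramovich, Chen, Marcus and Wise [ACMW] proved properness for projective $X$ over $\mathbb C$. They use Artin fans and logarithmic modifications to reduce to the cases settled in [AC, GS].
- Wise [W2] then proved finiteness over $\mathbf M$.

I know of no shorter route to these results.

### What is new

The contribution is the proof. It uses no result from the papers above and none of the machinery just listed.

1. **Algebraicity (§4).** We rigidify a log map by its values along sections of the curve. Log maps with given slopes then form an explicit affine log scheme, and these form an open cover. There is no need to construct a larger stack, to prove that basicness is open, or to study automorphisms.
2. **The valuative criterion (§5).** Existence and uniqueness follow together from one adjunction. We never construct the basic log structure of a limit.
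3. **Boundedness (§6).** We bound the slopes at the nodes linearly in terms of the contact orders, for an arbitrary target. The argument takes place on the dual graph. It replaces both the case-by-case results of [GS] and the reduction in [ACMW].

Several ideas are borrowed, and are proved here in the form needed. Slopes, balancing, the basic monoid and the local schemes $Z_i$ of §4 come from [GS]. Imposing conditions by logarithmic fibre products follows [AC]. The use of the maximal log structure in valuative criteria comes from Marcus–Wise [MaW] and Molcho–Wise [MoW]. The convex functions of §6 are the tropical counterpart of the projective subdivisions in [ACMW]. Lemma 9 is a familiar tropical argument; compare [NS].

## 2. Setup

We write log structures $\alpha:M\to\mathcal O$ multiplicatively and ghost sheaves $\overline M=M/\mathcal O^\times$ additively. Until §7, test objects $T$ are integral saturated log schemes that need not have charts. *Shrinking* $B$ means replacing it by an étale neighbourhood of a chosen geometric point $b$.

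A *log curve* $\pi:C\to B$ is a prestable marked curve with log structures which, étale locally on $B$ and $C$, is strict étale over one of three models:

- *ordinary:* $B\times\mathbb A^1$ with the log structure of $B$; here we put $x=1$;
- *marked:* $B\times\mathbb A^1$, with the coordinate $x$ adjoined to the log structure;
- *nodal:* $xy=\delta$ for some $\delta\in\Gamma(B,M_B)$, with $x,y$ adjoined to the log structure.

The *special locus* $\Sigma$ is, respectively, empty, $\{x=0\}$, or $\{x=y=0\}$. The models persist under any base change $T\to B$.

The sheaf $\overline M^{\rm gp}_{C_T}/\pi^{-1}\overline M_T^{\rm gp}$ is $\mathbb Z\cdot\bar x$ on $\Sigma_T$ and zero elsewhere. So a section of $M_{C_T}$ has a *slope*, a locally constant integer on $\Sigma_T$. Slopes are unchanged by base change, strict or not. Interchanging $x$ and $y$ changes the sign.

For a sharp fs monoid $P$ and $u\in\operatorname{Hom}(P,\mathbb R)$, let $|u|$ be the maximum of $|u(p)|$ over the irreducible elements $p\in P$. This is a norm.

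Now let $B$ be a Noetherian fs log scheme, $C\to B$ a log curve, and $\mathcal N$ any fs log structure on $\underline C$. For $T\to B$ put
$$H(T)=\{\text{morphisms of log structures }\varphi:\mathcal N|_{C_T}\to M_{C_T}\}.$$
This is an étale sheaf. At a special geometric point $c$, the slopes of $\varphi$ give a homomorphism $u_c:\overline{\mathcal N}_c\to\mathbb Z$. At a marking this is the *contact order*.

**Theorem 2.** *$H$ is represented by an fs log algebraic space, separated and locally of finite type over $B$. Every closed subspace on which the norms of the contact orders are bounded is finite over $B$.*

The statement is étale local on $B$, so we may take $B$ affine and $C$ projective. We prove it in §§3–6 and deduce Theorem 1 in §7. Besides the basics of log structures [KK], we use the following standard facts.

**(F1)** Fibre products of fs log schemes, taken among saturated log schemes, are fs. They are finite over the fibre products of the underlying schemes [Og, III.2.1].

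**(F2)** Let $U\to B$ be flat and finitely presented, with geometrically reduced fibres and a section. The union of the connected components of fibres that meet the section is open [EGA, IV.15.6.5].

**(F3)** For $\pi$ proper and $\mathcal F$ an étale sheaf of sets, $(\pi_*\mathcal F)_b=\Gamma(C_b,\mathcal F)$ [SGA4, XII.5.1].

**(F4)** Let $C\to B$ be flat and projective, with $B$ affine Noetherian, and let $Z\to C$ be affine of finite type. Then the functor of sections $\pi_*Z$ is affine of finite type over $B$. For a vector bundle this is [EGA, III.7.7.6]. In general, $Z$ is the preimage of the zero section under a morphism between total spaces of vector bundles, and $\pi_*$ preserves fibre products.

**(F5)** A prestable marked curve over $\underline T$ has a canonical log curve structure, with base log structure $M^{\rm can}$. Every log curve structure on it over an fs log scheme $T$ is pulled back along a unique morphism $M^{\rm can}\to M_T$ [FK, Ol].

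**(F6)** $\mathbf M$ is a Deligne–Mumford stack locally of finite type over $\underline S$. For $\underline X/\underline S$ projective, the part with fixed genus, number of markings and degree is proper [BM, AO].

## 3. A normal form

Call an étale map $U\to C$ of finite type *good* if:

- $U$ is strict étale over one of the three models;
- its special locus $\Sigma$ maps isomorphically onto $B$ in the marked case, and onto $\{\alpha(\delta)=0\}$ in the nodal case;
- $U\to B$ has connected geometric fibres and a section $\sigma$ along which $x$ is invertible.

After shrinking $B$, any étale neighbourhood of a point $c\in C_b$ can be refined to a good one, which is ordinary if $c$ is not special. Indeed, start with a neighbourhood that is étale over the appropriate model. If $c$ is special, $\Sigma$ is étale over the stated subscheme of $B$. After shrinking it has an open and closed section through $c$; delete the rest of $\Sigma$. Next choose a section $\sigma$ through a nonspecial point, with $x$ invertible, in the connected component of $c$ in $U_b$. Apply (F2) and shrink again.

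**Lemma 3.** *Let $U$ be good and let $T\to B$ be nonempty.*

(a) *If $m\in\Gamma(U_T,M)$ has slope $n$ everywhere on $\Sigma_T$, then $m=\lambda\,a\,x^n$, where $a=\sigma^*m\in\Gamma(T,M_T)$ and $\lambda$ is a unit.*

(b) *Let $a\in\Gamma(T,M_T)$. In the marked case, $ax^n$ lies in $\Gamma(U_T,M)$ if and only if $n\ge0$. In the nodal case, it does so if and only if $a\delta^n\in\Gamma(T,M_T)$.*

*Proof.* (a) The section $\bar m-n\bar x$ lies in $\pi^{-1}\overline M_T^{\rm gp}$. It is therefore constant on each connected geometric fibre, with value $\bar a$.

(b) The marked case is clear. In the nodal case $ax^n=(a\delta^n)y^{-n}$, which gives sufficiency for either sign of $n$. For necessity, we need only consider points of $T$ where $\delta$ is not a unit. The fibre there contains the node, hence also a point where $y$ is invertible. At that point $U_T\to T$ is strict. ∎

## 4. Representability

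The next lemma lets us ignore overlaps far from a given fibre.

**Lemma 4.** *Let $U\to C$ be étale with image containing $C_b$. Let $W\subset U\times_CU$ be an open subset containing the fibre over $b$. After shrinking $B$, there is an open $U'\subset U$ containing $U_b$ with the following property. The lifts to $U'$ of any geometric point of $C$ form exactly one class of the equivalence relation generated by $W$.*

*Proof.* Let $\mathcal F$ be the coequalizer of $W\rightrightarrows U$ in étale sheaves on $C$. Its stalks are the sets of equivalence classes, so $\mathcal F|_{C_b}$ is the one-point sheaf. By (F3), $\mathcal F$ has a global section after shrinking. Let $U'$ be the open set where the map $U\to\mathcal F$ agrees with this section. ∎

**The cover.** Cover $C_b$ by finitely many good $U_i$ carrying fs charts $P_i\to\Gamma(U_i,\mathcal N)$. Use one for each special point of $C_b$, and let the others be ordinary. Put $U=\coprod U_i$.

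Over $b$, every special point of $U\times_CU$ lies on the diagonal, which is open. Cover the nonspecial points over $b$ by finitely many open sets $W_k\subset U_i\times_CU_j$ on which:

- $\bar x_i=\bar d_i$ and $\bar x_j=\bar d_j$, for some $d_i\in\{1,\delta_i\}$ and $d_j\in\{1,\delta_j\}$ depending on $k$;
- $\bar p=\bar p'$ in $\overline{\mathcal N}$ for all $(p,p')$ in a finite set $R_k\subset P_i\times P_j$ whose projections generate $P_i$ and $P_j$.

Both conditions can be met at a given point, and then hold near it. After shrinking, each $W_k$ surjects onto $B$. Apply Lemma 4 to the union of the diagonal and the $W_k$, obtaining $U_i'\subset U_i$. After shrinking again, $U_i'$ contains $\sigma_i$ and $\Sigma_i$.

Consider tuples $u=(u_i)$ with $u_i\in\operatorname{Hom}(P_i,\mathbb Z)$, where $u_i=0$ for ordinary $U_i$ and $u_i\ge0$ for marked $U_i$. Let $H_u\subset H$ consist of those $\varphi$ for which $\varphi(p)$ has slope $u_i(p)$ along $\Sigma_i$, for all $i$ and all $p\in P_i$. Each $\Sigma_{i,T}$ is closed in $T$, and slopes are locally constant on it. So the $H_u$ are open subfunctors, and they cover $H$.

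**Proposition 5.** *Each $H_u$ is represented by an fs log scheme, affine and of finite type over $B$.*

*Proof.* **Step 1: values along the sections.** Let $\varphi\in H_u(T)$, and put $a_i=\sigma_i^*\varphi:P_i\to\Gamma(T,M_T)$. By Lemma 3(a), $\varphi(p)$ is a unit multiple of
$$\psi_i(p):=a_i(p)\,x_i^{u_i(p)}$$
on $U_{i,T}$. Lemma 3(b) and the surjectivity of $W_k\to B$ give, respectively,
$$a_i(p)\,\delta_i^{u_i(p)}\in M_T\qquad(U_i\text{ nodal},\ p\in P_i),\tag{1}$$
$$\bar a_i(p)+u_i(p)\bar d_i=\bar a_j(p')+u_j(p')\bar d_j\qquad((p,p')\in R_k).\tag{2}$$

Let $G(T)$ be the set of all tuples of homomorphisms $(a_i)$ satisfying (1) and (2). Without these conditions, the functor is represented by $B\times\prod\operatorname{Spec}\mathbb Z[P_i]$. The conditions amount to finitely many statements that one section of the log structure divides another, since an equality in $\overline M$ is two divisibilities. Each is imposed by a base change of the toric morphism
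$$\mathbb A^2\to\mathbb A^2,\qquad(s,t)\mapsto(s,st).$$
By (F1), $G$ is an fs log scheme, affine and of finite type over $B$.

**Step 2: units.** Over $G$, each $\psi_i$ takes values in $M$, by (1). For a log scheme $V$ over $U_{i,G}$, let $Z_i(V)$ be the set of morphisms $\varphi:\mathcal N|_V\to M_V$ with $\bar\varphi=\bar\psi_i$ on $P_i$. Such a morphism is $\lambda\psi_i$ for a unique homomorphism $\lambda:P_i^{\rm gp}\to\mathcal O^\times(V)$, subject only to
$$\alpha(p)=\lambda(p)\,\alpha(\psi_i(p))\qquad(p\in P_i).$$
Hence $Z_i$ is a closed subscheme of $U_{i,G}\times\operatorname{Hom}(P_i^{\rm gp},\mathbb G_m)$, strict over $U_{i,G}$.

By (2), the conditions defining $Z_i$ and $Z_j$ are equivalent over $W_k$. These conditions can be tested at geometric points. By Lemma 4, they are therefore equivalent over all of $U_i'\times_CU_j'$. So the $Z_i|_{U_i'}$ descend to a strict affine morphism $Z\to C_G$ of finite type. By (F4), $\pi_*Z$ is affine and of finite type over $G$. As $Z\to C_G$ is strict, so is $\pi_*Z\to G$.

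**Step 3: matching.** A $T$-point of $\pi_*Z$ is a pair $(a,\varphi)\in G(T)\times H(T)$ with $\bar\varphi=\bar\psi_i$ on each $U_i'$. Since $\Sigma_i\subset U_i'$, we have $\varphi\in H_u(T)$. Since $U_i'$ contains $\sigma_i$, the ratios $\sigma_i^*\varphi(p)/a_i(p)$ are units on $T$. By Step 1, the closed subscheme where all these units equal $1$ represents $H_u$. ∎

Thus, after shrinking, $H$ is an fs log scheme locally of finite type over $B$.

## 5. The valuative criterion

Let $R$ be a strictly henselian discrete valuation ring over $\underline B$, with fraction field $K$ and uniformizer $t$. Let $U$ be a good neighbourhood in $C_R$ of a point of the closed fibre, as constructed in §3. Call $U$ a *smoothing* if it is nodal and $\alpha(\delta)\ne0$.

**Lemma 6.** *Every unit $g$ on $U_K$ has the form $\lambda t^rx^n$, where $\lambda$ is a unit on $U$, and $n=0$ unless $U$ is a smoothing.*

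*Proof.* If $U$ is smooth over $R$, it is regular and its closed fibre is integral. Take $r$ to be the order of $g$ along that fibre.

If $U$ is nodal with $\alpha(\delta)=0$, apply the smooth case to the two branches $x=0$ and $y=0$. Restriction to their intersection $\Sigma=\operatorname{Spec}R$ shows that the two exponents agree and the two units glue.

If $U$ is a smoothing, it is normal. Its closed fibre has two components, $D_1=\{y=0\}$ and $D_2=\{x=0\}$. We have $\operatorname{div}t=D_1+D_2$ and $\operatorname{div}x=lD_2$, where $l$ is the valuation of $\alpha(\delta)$. After dividing by powers of $t$ and $x$, we may assume $\operatorname{div}g=eD_2$ with $0\le e<l$. Then $g$ is regular, and $g^l$ is a unit times $x^e$. On $D_1$, the function $x$ has a simple zero at the node. So $l$ divides $e$, and $e=0$. ∎

**Proposition 7.** *Every $\underline B$-morphism $\operatorname{Spec}K\to\underline H$ extends uniquely to $\operatorname{Spec}R$.*

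*Proof.* Let $\eta$ be $\operatorname{Spec}K$ with the log structure pulled back from $H$, and write $j$ for inclusions of generic fibres. Pullback of log structures along $j$ has the right adjoint
$$j_*^{\log}M=j_*M\times_{j_*\mathcal O}\mathcal O$$
[KK, 1.4]. Let $T$ be $\operatorname{Spec}R$ with the saturated log structure $j_*^{\log}M_\eta$, so that
$$\Gamma(M_T)=\{a\in\Gamma(M_\eta):\alpha(a)\in R\}.$$
By adjunction, extending a log morphism from $\eta$ to $T$ is the same as extending its underlying morphism. In particular $T$ lies over $B$, and we must show that $H(T)\to H(\eta)$ is bijective. By the same adjunction on the curve, it suffices to show that
$$M_{C_T}\longrightarrow j_*^{\log}M_{C_\eta}$$
is an isomorphism. This is clear on the generic fibre, so we check it on sections over each $U$ as above.

*Surjectivity.* Let $m\in\Gamma(U_\eta,M)$ with $\alpha(m)$ regular on $U$. By Lemmas 3 and 6, $m=\lambda ax^n$, where $\lambda$ is a unit on $U$ and $a\in\Gamma(M_\eta)$. Restriction to $\sigma$ gives $\alpha(a)\in R$, so $a\in\Gamma(M_T)$. In the marked case, $n\ge0$ already holds over $\eta$. In the nodal case, restrict $m=\lambda(a\delta^n)y^{-n}$ to a section of $U\to\operatorname{Spec}R$ along which $y$ is invertible. This gives $a\delta^n\in\Gamma(M_T)$. By Lemma 3(b), $m$ extends.

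*Injectivity.* Suppose that sections $\lambda ax^n$ and $\lambda'a'x^{n'}$ over $U_T$ agree on $U_\eta$. Restriction to $\sigma$ gives $a'\in aR^\times$, so we may assume $a=a'$. In the ordinary case take $n=n'=0$. For a smoothing, orders along $D_2$ give $n=n'$. In the remaining cases, slopes on the generic fibre give $n=n'$. Finally, $\lambda=\lambda'$ by flatness. ∎

The proposition follows for any discrete valuation ring $R$, because $R=K\cap R^{\rm sh}$. In particular, $H$ is separated over $B$.

## 6. Boundedness

For a sharp fs monoid $P$, let $\Delta_P=\operatorname{Hom}(P,\mathbb R_{\ge0})$, with lattice $\operatorname{Hom}(P,\mathbb Z)$. A generization map $P\to P'$ identifies $\Delta_{P'}$ with a face of $\Delta_P$, compatibly with lattices. The stalks of $\overline{\mathcal N}$ give finitely many cones up to isomorphism. Let $d$ be their largest dimension.

### Two elementary lemmas

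For a nonzero face $\tau$ of a cone $\Delta$, let $e_\tau$ be the sum of the primitive generators of its rays. The barycentric subdivision of $\Delta$ has one maximal cone $\langle e_{\tau_1},\dots,e_{\tau_n}\rangle$ for each flag $\tau_1\subset\dots\subset\tau_n=\Delta$ with $\dim\tau_k=k$. Define piecewise linear functions $\theta_k$ by writing
$$V=\sum_k\theta_k(V)\,e_{\tau_k}$$
on this cone, and put $\theta_k=0$ for $k>n$. These functions commute with isomorphisms of cones and with restriction to faces.

**Lemma 8.** *For $\gamma$ in a nonempty open subset of $\mathbb R^d$, the function $\Phi_\gamma=-\sum\gamma_k\theta_k$ is convex on all our cones.*

*Proof.* It suffices to check convexity across interior walls, since a general segment crosses only these. The flags on the two sides of a wall differ in one place $k<n$, say $\tau_k\ne\tau_k'$. Put $\tau_0=0$. Modulo the span of $\tau_{k-1}$, the face $\tau_{k+1}$ is a two-dimensional cone with rays $\tau_k$ and $\tau_k'$. Hence
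$$e_{\tau_{k+1}}=c\,e_{\tau_k}+c'e_{\tau_k'}+\sum_{j<k}c_je_{\tau_j},\qquad c,c'>0.$$
So $\Phi_\gamma$ is convex across this wall if
$$\gamma_{k+1}>(c+c')\gamma_k+\sum_{j<k}c_j\gamma_j.$$
There are finitely many such inequalities. Satisfy them by choosing $\gamma_1,\gamma_2,\dots$ in turn. ∎

**Lemma 9.** *Let $F$ be a continuous piecewise linear function on a finite metric graph, convex on each edge. Suppose the outgoing slopes at each vertex $v$ sum to at least $-A_v$, where $A_v\ge0$. Then every slope of $F$ has absolute value at most $\sum_vA_v$.*

*Proof.* Subdivide so that $F$ is linear on edges. At the new vertices the outgoing slopes have nonnegative sum. Given an edge of nonzero slope, choose a value $r$ that is attained on it and at no vertex. Add up the outgoing slopes at all vertices where $F>r$. The total is at least $-\sum A_v$. Edges lying above level $r$ contribute zero, and each edge crossing that level contributes minus the absolute value of its slope. ∎

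### Balancing

Fix a geometric fibre $C_b$ over an algebraically closed field $\kappa$, and an irreducible component $v$. Let $P_v$ be the stalk of $\overline{\mathcal N}$ at a geometric generic point of $v$. Choose a chart $s:P_v\to\mathcal N$ on a connected affine étale neighbourhood of this point in $C_b$ that avoids the special points. On this neighbourhood $\overline{\mathcal N}$ is constant. Write the neighbourhood as $D\setminus Y$, with $D$ a smooth projective curve and $Y$ finite. We obtain a finite map $\nu:D\to C_b$ with image $v$.

For $z\in Y$, let $P_z=\overline{\mathcal N}_{\nu(z)}$ and let $\chi_z:P_z\to P_v$ be the generization map. Write $\Delta_v\subset\Delta_z$ for the corresponding cones. If a germ $\tilde p$ of $\nu^*\mathcal N$ lifts $p\in P_z$, then $\tilde p/s(\chi_zp)$ is a unit on a punctured étale neighbourhood of $z$. Define
$$c_z(p)=\operatorname{ord}_z\big(\tilde p/s(\chi_zp)\big).$$
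These data do not involve a log map. They can be chosen so that
$$\sum_v\sum_{z\in Y}|c_z|\le A_0,\tag{3}$$
with $A_0$ independent of $b$.

To see this, consider the geometric generic point of an integral closed subscheme of $B$. The data there are finitely presented. They consist of $D$, $\nu$, $Y$, $s$, charts $P_z$ near the points $z$, and the identities
$$\tilde p=\text{unit}\cdot t_z^{c_z(p)}s(\chi_zp)$$
on generators, where $t_z$ is a local equation of $z$. They spread out over a scheme of finite type dominating the subscheme, with the curves $D$ still covering $C$. So the same $c_z$ serve over a dense open subset. Noetherian induction gives (3).

Now let $T\to B$ be a standard log point over $b$, with $M_T=\kappa^\times\times\epsilon^{\mathbb N}$, and let $\varphi\in H(T)$. On $D\setminus Y$ and near $\nu(z)$, respectively, we have
$$\varphi(s(p))=\epsilon^{V_v(p)}g_p,\qquad\varphi(\tilde p)=\text{unit}\cdot\epsilon^{V_z(p)}x^{u_z(p)}.$$
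Here $g_p$ is a nonzero rational function on $D$. If $\nu(z)$ is special, $x$ is the coordinate along the branch traced by $D$ at $z$. Otherwise $u_z=0$.

Let $r_z$ be the ramification index of $D$ over the normalization of $v$, and put $w_z(p)=\operatorname{ord}_zg_p$. Comparing the two expressions gives $V_z=V_v$ in $\Delta_z$, and
$$r_zu_z=c_z+w_z,\qquad w_z\in\operatorname{span}\Delta_v,\qquad\sum_{z\in Y}w_z=0.\tag{4}$$
The last equality holds because a principal divisor has degree zero.

### The estimate

**Proposition 10.** *There is a constant $A$, depending only on $C\to B$ and $\mathcal N$, such that at every geometric point of $H$ and every node $q$,*
$$|u_q|\le A\Big(1+\sum_{\mu\ \mathrm{marking}}|u_\mu|\Big).$$

*Proof.* Every geometric point of an fs log scheme lifts to a standard log point, and this does not change slopes. So take $\varphi$ as above.

Let $\Gamma$ be the dual graph of $C_b$, without legs. Give the edge $q$ the length $l_q=\bar\delta_q\in\mathbb N_{>0}$. Near $q$ we have $\bar\varphi=V+u_q\bar x=(V+l_qu_q)-u_q\bar y$. So the path
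$$\xi\longmapsto V+\xi u_q\qquad(0\le\xi\le l_q)$$
lies in the cone of $\overline{\mathcal N}_q$ and joins the points $V_v$ attached to the two ends of the edge.

Fix a convex $\Phi=\Phi_\gamma$ from Lemma 8 and compose it with these paths. Because $\Phi$ is compatible with faces, this defines a continuous piecewise linear function $F$ on $\Gamma$. It is convex on edges. We bound its outgoing slopes at a vertex $v$.

Choose a flag in $\Delta_v$ whose barycentric cone contains $V_v$. For each $z\in Y$, extend it to a flag in $\Delta_z$, and let $L_z$ be the corresponding linear piece of $\Phi$. All the $L_z$ agree on $\operatorname{span}\Delta_v$. Therefore (4) gives
$$\sum_zr_zL_z(u_z)=\sum_zL_z(c_z).\tag{5}$$
By convexity, $L_z\le\Phi$ on $\Delta_z$, with equality at $V_v$. So if $z$ lies over a branch of a node, the corresponding outgoing slope of $F$ is at least $L_z(u_z)$.

There are finitely many linear pieces, so $|L_z(u)|\le A_1|u|$ for a constant $A_1$. The indices $r_z$ over any one branch or marking sum to $\deg\nu\ge1$. Dividing (5) by $\deg\nu$, we get
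$$\sum(\text{outgoing slopes of }F\text{ at }v)\ \ge\ -A_1\Big(\sum_z|c_z|+\sum_{\mu\in v}|u_\mu|\Big).$$
By Lemma 9 and (3), all slopes of $F$ are bounded by $A_1(A_0+\sum_\mu|u_\mu|)$.

Apply this to $d$ linearly independent values of $\gamma$. Each $\theta_k$ is a fixed linear combination of the resulting functions $\Phi_\gamma$, so its slopes $\theta_k'$ along our paths obey a bound of the same form. On a subinterval of the edge $q$ that lies in one barycentric cone, $u_q=\sum_k\theta_k'e_{\tau_k}$. This proves the estimate. ∎

**Proof of Theorem 2.** It remains to treat a closed subspace $H'\subset H$ with bounded contact orders. Work near $b$ as in §4. By Proposition 10, all slopes on $H'$ are bounded. Each stalk of $\overline{\mathcal N}$ on $U_i$ is the quotient of $P_i$ by one of finitely many faces, so finitely many $H_u$ cover $H'$. Thus $H'$ is of finite type, and it is proper by Proposition 7.

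Over $b$, every marked or nodal $U_i$ contains its special point, so the fibres of the $H_u$ are disjoint. Hence $H'_b$ is affine as well as proper, and is therefore finite. As $b$ was arbitrary, $H'\to B$ is proper and quasi-finite, hence finite. ∎

## 7. Proof of Theorem 1

Give $\mathbf M$ the canonical log structure of its universal curve, and let $\mathcal N$ be the pullback of $M_X$ to that curve. Apply Theorem 2 on an étale cover of $\mathbf M$. We obtain an fs log stack $\mathscr H$ that is representable, separated and locally of finite type over $\mathbf M$. By (F5), a morphism from an fs log scheme $T$ to $\mathscr H$ is a stable log map $C/T\to X$ over the *scheme* $\underline S$. It remains to account for the log structure of $S$, for basicness, and for the class.

**The log structure of $S$.** A local section of $M_S$ pulls back to a section $m$ of $\pi_*M_C$. The morphism $C\to S$ factors through $T$ exactly when every such $m$ lies in the subsheaf $M_T$. The factorization is then unique.

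If all slopes of $m$ vanish, then $\bar m$ is constant on the connected fibres. Locally on $T$ we then have $m=\lambda a$, with $a\in M_T$ and $\lambda\in\pi_*\mathcal O_C^\times=\mathcal O_T^\times$. So $m\in M_T$ if and only if all its slopes vanish.

It is enough that the slopes at the markings vanish. Indeed, over a standard log point, $\bar m$ defines a function on $\Gamma$ that is linear on edges. On each component, $m$ is a power of $\epsilon$ times a rational function. The outgoing slopes at that vertex are the orders of this function, so they sum to zero. Lemma 9 with all $A_v=0$ shows that every slope vanishes.

Slopes at markings are locally constant. Hence stable log maps over $S$ are represented by an open and closed substack $\mathscr H_S\subset\mathscr H$.

**Basicness.** Consider a stable log map over a geometric log point $T$ with ghost monoid $Q'$. Its *ghost data* are the nonzero elements $\rho_q=\bar\delta_q\in Q'$ and the local homomorphism $\bar\varphi:\overline{\mathcal N}\to\overline M_C$. Here *local* means that only zero maps to zero. Its *type* is the collection of slopes. By the definition in [GS], a family is *basic* if, at every geometric point, its ghost data are initial among ghost data of the same type over sharp fs monoids.

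Given the type, $\bar\varphi$ amounts to monodromy-invariant homomorphisms $V_v:P_v\to Q'$ at the generic points, subject to
$$V_{v'}(\chi'p)=V_v(\chi p)+u_q(p)\rho_q\qquad(p\in\overline{\mathcal N}_q)$$
at each node. Here $\chi,\chi'$ are the generization maps to the two branches. These are finitely many generators and relations. So there is a universal sharp fs monoid $Q$ carrying such data: form the integral monoid they present, saturate, and divide by the units.

Every nonzero element of $Q$ has a multiple that is a nonempty sum of elements $\rho_q$ and $V_v(p)$ with $p\neq0$. These have nonzero images in $Q'$, so $Q\to Q'$ is local. The universal data are local too, since they map to local data. Hence they are the initial ghost data.

Let $T^{\rm bas}$ be the same point with the log structure $M_T\times_{Q'}Q$. For any morphism of integral log structures $M_1\to M_2$ we have
$$M_1=M_2\times_{\overline M_2}\overline M_1.$$
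Thus lifts of morphisms of log structures correspond to lifts on ghost sheaves. Apply this first to $M^{\rm can}\to M_T$ and then to $\varphi$. It shows that the stable log map is pulled back from $T^{\rm bas}$.

Suppose now that $T\to\mathscr H$ is strict. The factorization $T\to T^{\rm bas}\to\mathscr H$ gives a section $Q'\to Q$ of $Q\to Q'$ that respects the ghost data. By universality, $Q\to Q'\to Q$ is also the identity. So the universal family on $\mathscr H$ is basic. It follows that a family is basic exactly when its classifying morphism is strict. This identifies $\mathscr M(X/S)$ with the stack underlying $\mathscr H_S$, and proves (a).

**The class.** Fixing the genus, number of markings and degree is an open and closed condition. Requiring the marking $\mu$ to map into $Z_\mu$ is a closed condition. On the resulting substack, $u_\mu$ and $s_\mu$ are homomorphisms to the constant sheaf $\mathbb Z$ from a sheaf locally generated by finitely many sections. So they agree on an open and closed subset.

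The norm $|s_\mu|$ is bounded, because finitely many charts cover $Z_\mu$. Thus $\mathscr M(X/S,\beta)$ is a closed substack of $\mathscr H$ with bounded contact orders. Theorem 2 and (F6) give (b). ∎

**Remark (the virtual class).** For $X\to S$ log smooth, Gross and Siebert deduce from their main theorem the existence of a virtual fundamental class [GS, Theorem 0.3]. This is the standard construction of Behrend and Fantechi [BF], applied to $(R\pi_*f^*T_{X/S})^\vee$ relative to the stack of log curves over $S$. It uses only the statement of Theorem 1, so it applies unchanged. I neither repeat nor claim to simplify that deduction.
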